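# Posterior contraction and universality for the spectral density of non-Gaussian stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian nonparametric spectral analysis relies mostly on the Whittle likelihood, but optimal rates for the resulting posterior have been available only for Gaussian data. For non-Gaussian stationary series, Tang et al. (2023) proved consistency on a compact parameter space and left rates open. We prove a general contraction theorem for linear and nonlinear weakly dependent series with four moments. It needs no compactness and, as in the Gaussian case, gives the rate determined by the prior mass. The moment order is sharp: with $p<4$ moments, the same conditions on the prior do not guarantee any polynomial rate. For linear processes with six moments and a sufficiently concentrated posterior, we also show that the law of posterior draws of the normalized spectral density is asymptotically the same, in total variation, as for Gaussian data. Credible bands computed from these draws therefore have the same asymptotic coverage in both cases. The main tool is an exponential inequality for the periodogram that requires no exponential moments.

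## 1 Introduction

The spectral density describes how the variance of a stationary time series is distributed over frequencies. Most Bayesian nonparametric methods for estimating it use the likelihood of Whittle (1957), which treats the periodogram ordinates as independent exponential variables. These methods are routinely applied to skewed, discrete, heavy-tailed or conditionally heteroscedastic data, and their credible bands are reported as measures of uncertainty.

The supporting theory is almost entirely Gaussian. Choudhuri et al. (2004) proved consistency, and Ghosal and van der Vaart (2007), Shen and Ghosal (2015) and Meier et al. (2020) obtained contraction rates. All of them use the contiguity of the Gaussian and Whittle models, which fails for general non-Gaussian series.

Tang et al. (2023) avoided contiguity and proved consistency under two moments, for a Bernstein–Dirichlet prior restricted to a Lipschitz ball. They asked for contraction rates under minimal conditions on the series, and for results on other priors. The obstacle they identified is that sieve arguments need concentration inequalities, which usually require high moments. Kirch et al. (2024) note that this consistency result does not provide the rates needed for their Bernstein–von Mises theorem. The closest non-Gaussian rate known to us is that of Tang et al. (2026), who obtain $n^{-1/12}$ for locally stationary linear processes, with a dynamic Whittle likelihood and a prior on functions with bounded derivatives.

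Two questions thus remain. Under what conditions does the Whittle posterior learn as fast as it does from Gaussian data? And can its credible sets be trusted to the same extent?

Theorem 3.1 answers the first question for general priors under four moments and a projective dependence condition. It gives adaptive rates that are minimax up to logarithms. Theorem 3.2 shows that four moments cannot be reduced. Theorem 3.3 answers the second question for linear processes with a spectrum of smoothness above one. Although the laws of Gaussian and non-Gaussian data may be mutually singular, the laws of the posterior draws of the spectral shape merge. This takes over the role of contiguity.

Section 2 states the exponential inequality. Section 3 contains the assumptions and main results, and Section 4 gives examples. Contraction and universality are proved in Sections 5 and 6, and Section 7 discusses the limits of the results. Appendix A proves the exponential inequality, Appendix B a comparison lemma for Gibbs measures, and Appendix C the sharpness of the moment condition.

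## 2 An exponential inequality under four moments

Let $n\ge3$, $N=\lfloor (n-1)/2\rfloor$, $\lambda_j=2\pi j/n$ and $\hat x_j=n^{-1/2}\sum_{t=1}^n x_te^{-it\lambda_j}$. We write $|\cdot|$ for Euclidean and $\ell^2$ norms and $\|\cdot\|_p$ for the $L^p(P)$ norm. The constants $c,C>0$ do not depend on $n$ and may change between occurrences.

Let $Y_1,\dots,Y_n$ be martingale differences with values in real $\ell^2$, with respect to a filtration $(\mathcal F_t)$. Let $w_1,\dots,w_N$ be deterministic vectors in complex $\ell^2$ with $|w_j|\le1$. Using the bilinear pairing $w\cdot x=\sum_kw^{(k)}x^{(k)}$, put
$$Z_j(x)=w_j\cdot\hat x_j,\qquad \xi_j=|Z_j(Y)|^2-\frac1n\sum_{t=1}^n|w_j\cdot Y_t|^2 .$$
In the scalar case, $\xi_j$ is a periodogram ordinate centred at the sample second moment.

**Theorem 2.1.** *Let $p\ge4$ and $\max_t\mathrm E|Y_t|^p\le\mu$. For every $\eta\in(0,1)$ there are a constant $C=C(p,\mu,\eta)$ and an event $\Omega_n$ with $P(\Omega_n)\ge1-\eta$ such that, for all $g\in\mathbb R^N$,*
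$$\mathrm E\Big[1_{\Omega_n}\exp\Big(\sum_jg_j\xi_j\Big)\Big]\le\exp\Big(C\sum_jg_j^2+C\log n\sum_j(g_j^+)^{p/2}\Big).$$

The bound resembles the Hanson–Wright inequality for independent sub-Gaussian variables (see Rudelson and Vershynin, 2013). Here the unrestricted Laplace transform may be infinite. What matters is that one event $\Omega_n$ serves for all $g$, so that the bound can be integrated against any prior.

The proof is in Appendix A. It controls the drift created by an exponential change of measure through the chain rule for relative entropy, an idea from Marton (1996) and Boué and Dupuis (1998). The additional step is to truncate this drift at a different level for each frequency.

## 3 Bayesian modelling and posterior contraction

### 3.1 Assumptions on the time series

Let $(\eta_t)$ be strictly stationary, $\mathcal F_t=\sigma(\eta_s,s\le t)$ and $X_t=F(\eta_t,\eta_{t-1},\dots)$. The choice $\eta_t=X_t$ is allowed. Define
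$$D_t^{(k)}=\mathrm E(X_{t+k}\mid\mathcal F_t)-\mathrm E(X_{t+k}\mid\mathcal F_{t-1}),\qquad D_t(\lambda)=\sum_{k\ge0}D_t^{(k)}e^{-ik\lambda}.$$

**Assumption 3.1.** For some $p\ge4$ we have $\mathrm E|X_0|^p<\infty$ and $\mathrm E(X_0\mid\mathcal F_{-\infty})=0$, and the numbers $\theta_k=\|D_0^{(k)}\|_p$ are summable. The spectral density $\varphi_0(\lambda)=\mathrm E|D_0(\lambda)|^2/(2\pi)$ is strictly positive.

This is the projective condition of Hannan (1973), taken in $L^p$. It implies that $\varphi_0$ is continuous. The remaining effect of dependence is measured by
$$r_n=\frac{1+\sum_k(k\wedge n)^{1/2}\theta_k}{\sqrt n}+\sup_\lambda\Big\|\frac1n\sum_{t=1}^n|D_t(\lambda)|^2-2\pi\varphi_0(\lambda)\Big\|_2 .$$
In the examples of Section 4, $r_n=O(n^{-1/2})$, which is negligible at nonparametric rates.

### 3.2 Proxy model and parameter space

The parameter space is $\Theta_n=\{\varphi\in C[0,\pi]:\varphi\ge m_n\}$ with $0<m_n\le1$. There is no upper bound or smoothness constraint, and the floor may be as small as a negative power of $n$. With $I_j=|\hat X_j|^2/(2\pi)$, a prior $\Pi_0$, which may depend on $n$, is updated to
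$$\Pi_n(d\varphi)\propto R_n(\varphi)\,\Pi_0(d\varphi),\qquad R_n(\varphi)=\prod_{j=1}^N\frac{e^{-I_j/\varphi(\lambda_j)}}{\varphi(\lambda_j)} .$$
The loss is
$$d_n(\varphi,\varphi')^2=\frac1N\sum_{j=1}^N\min\Big\{1,\log^2\frac{\varphi(\lambda_j)}{\varphi'(\lambda_j)}\Big\}.$$
It is equivalent to the average squared Hellinger distance used in the Gaussian theory.

### 3.3 Assumptions on the prior

**Assumption 3.2.** There are positive sequences $\varepsilon_n$ and $\alpha_n$ with
$$\alpha_n\big\{(\log n)^{2/(p-2)}+\log(1/m_n)\big\}\to0,\qquad r_n^2=o(\alpha_n\varepsilon_n^2),$$
such that the following conditions hold for large $n$.

**(P1)** The set $B_n=\{\varphi:\|\log(\varphi/\varphi_0)\|_\infty\le1,\ d_n(\varphi,\varphi_0)\le\varepsilon_n\}$ satisfies $\Pi_0(B_n)\ge e^{-n\varepsilon_n^2}$.

**(P2)** For each $r\ge\varepsilon_n$, the shell $\{r<d_n(\varphi,\varphi_0)\le2r\}$ is covered, up to a $\Pi_0$-null set, by countably many measurable sets $A_i$ of $d_n$-diameter at most $\alpha_n^{p/2}r$ with
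$$\sum_i\Pi_0(A_i)^{\alpha_n}\le e^{\alpha_nn\varepsilon_n^2}.$$

Condition (P1) is the usual prior mass condition. Condition (P2) is a summability condition of the kind introduced by Walker (2004), with a logarithmically small exponent in place of $1/2$. It replaces the usual entropy and remaining mass conditions and is somewhat stronger than they are.

### 3.4 Posterior contraction

**Theorem 3.1 (Posterior contraction).** *Let Assumptions 3.1 and 3.2 hold.*

*(a) $\Pi_n\big(d_n(\varphi,\varphi_0)>20\varepsilon_n\big)\to0$ in probability.*

*(b) If $\Theta_n'$ is covered by countably many sets of diameter at most $\alpha_n^{p/2}\varepsilon_n$ with $\sum_i\Pi_0(A_i)^{\alpha_n}\le e^{-20\alpha_nn\varepsilon_n^2}$, then $\Pi_n(\Theta'_n)\to0$ in probability.*

*(c) For the posterior based on $R_n^{\alpha_n}$, statement (a) holds with (P1) and (P2) replaced by the single condition $\Pi_0(B_n)\ge e^{-\alpha_nn\varepsilon_n^2}$.*

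Part (c) parallels known results on fractional posteriors (Zhang, 2006). The next theorem shows that part (a) breaks down below four moments, even for independent data.

**Theorem 3.2 (Four moments are needed).** *For every $p<4$ there are an i.i.d. symmetric sequence with finite variance and $\mathrm E|X_0|^p<\infty$, and priors supported on $\{\varphi_0/2\le\varphi\le2\varphi_0\}$, with the following properties. Conditions (P1) and (P2) hold with $\alpha_n=(\log n)^{-2}$, for every $\varepsilon_n\ge n^{-1/2}$ and with covers of diameter zero. Nevertheless, for every $\gamma>0$,*
$$\liminf_{n\to\infty}P\Big(\Pi_n\big(d_n(\varphi,\varphi_0)\le n^{-\gamma}\big)\le\tfrac12\Big)>0 .$$

The failure is not caused by the slow convergence of the sample variance, which still has a polynomial rate in this example. The posterior fits the pattern of the large observations.

### 3.5 Universality of the posterior

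Write $\varphi=\tau q$, where the shape $q$ is normalized either by $\int q=\pi$ or by $\int\log q=0$. Let $\varphi_0=\tau_0q_0$. No floor is needed in this subsection, provided the posterior is defined.

**Assumption 3.3.**

(a) $X_t=\sum_{k\ge0}\psi_ke_{t-k}$, where the $e_t$ are i.i.d. with mean zero, variance one and $\mathrm Ee_0^6<\infty$. Moreover, $\sum_kk|\psi_k|<\infty$ and $\psi(\lambda)=\sum_k\psi_ke^{-ik\lambda}$ has no zeros. We denote by $X^G$ the series with the same filter and standard normal innovations.

(b) Under the prior, $\tau$ and $q$ are independent. On a fixed neighbourhood of $\tau_0$, the law of $\tau$ has a density proportional to a fixed positive continuous function.

(c) For some $\delta_n\to0$, and for both $X$ and $X^G$, the posterior probability of
$$\mathcal U_n=\big\{\varphi:\ n^{1/3}\|\log(\varphi/\varphi_0)\|_{L^2}+\|(\log(\varphi/\varphi_0))'\|_{L^2}\le\delta_n\big\}$$
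tends to one in probability. Here $\log(\varphi/\varphi_0)$ is required to be absolutely continuous.

Part (c) can be checked with Theorem 3.1, as in Section 4.4. The prior for $q$ is otherwise arbitrary.

**Theorem 3.3 (Universality).** *Let Assumption 3.3 hold and fix $m\in\mathbb N$. Given the data, draw $q_1,\dots,q_m$ independently from the posterior of $q$. Then the total variation distance between the unconditional laws of $(q_1,\dots,q_m)$ under $X$ and under $X^G$ tends to zero.*

**Corollary 3.1.** *Let Assumption 3.3 hold.*

*(a) For any measurable sets $A_n$ and any $f\in C[0,1]$, the expectations of $f(\Pi_n(q\in A_n))$ under $X$ and under $X^G$ differ by $o(1)$.*

*(b) Any credible set for $q$ computed measurably from $m$ independent posterior draws has the same frequentist coverage under $X$ as under $X^G$, up to $o(1)$.*

*Proof.* The $m$-th moment of $\Pi_n(q\in A_n)$ is the probability that $m$ draws all lie in $A_n$. Polynomial approximation then gives (a). In (b), coverage of $q_0$ is an event determined by the draws. ∎

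By (a), contraction rates for $q$ in any norm and consistency of model selection carry over exactly from Gaussian data. Taking $A_n=\{q(\lambda)\le q_0(\lambda)\}$ shows that pointwise credible intervals are asymptotically calibrated at all levels for $X$ if and only if they are for $X^G$. No Gaussian approximation of the posterior itself is required.

The scale is excluded because the variance of $\sum e_t^2$ involves $\mathrm Ee_0^4$, as is familiar from ratio statistics (Dahlhaus and Janas, 1996). The proof shows, however, that under the posterior $\tau$ equals a deterministic function of $q$ up to $O_P(n^{-1/2})$.

## 4 Examples

### 4.1 ARMA and ARMA–GARCH processes

Let $X_t=\sum_{k\ge0}\psi_ke_{t-k}$, where $\sum_k\sqrt k|\psi_k|<\infty$ and $\psi$ has no zeros. Let $(e_t)$ be nondegenerate stationary martingale differences in $L^p$, $p\ge4$, with $\operatorname{Var}(\sum_{t\le n}e_t^2)=O(n)$. Then $D_t(\lambda)=\psi(\lambda)e_t$, Assumption 3.1 holds, and $r_n=O(n^{-1/2})$.

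This covers causal invertible ARMA processes whose innovations have four moments and are either i.i.d. or GARCH. It includes the MA(1) process with Cantor innovations of Tang et al. (2023).

### 4.2 Nonlinear functions of independent variables

Let the $\eta_t$ be i.i.d., $\mathrm EX_0=0$ and $\varphi_0>0$. A star indicates that $\eta_0$ has been replaced by an independent copy. Suppose that the dependence measures $\Delta_k=\|X_k-X_k^*\|_p$ of Wu (2005) satisfy $\sum_k(k+1)\Delta_k<\infty$.

Conditional Jensen's inequality gives $\theta_k\le\Delta_k$ and $\|D_l(\lambda)-D_l^*(\lambda)\|_4\le2\sum_{k\ge l}\Delta_k$. Hence the $L^2$ dependence measures of $|D_t(\lambda)|^2$ are summable, uniformly in $\lambda$. Decomposing into martingale differences, its centred partial sums are $O(\sqrt n)$ in $L^2$. Again Assumption 3.1 holds with $r_n=O(n^{-1/2})$.

In the next two subsections we assume that $r_n=O(n^{-1/2})$.

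### 4.3 The Bernstein–Dirichlet process prior

Let $\varphi(\lambda)=\tau\{b(\lambda/\pi;K,G)+1/n\}$, where
$$b(x;k,G)=k\sum_{j=1}^kG\big((\tfrac{j-1}k,\tfrac jk]\big)\binom{k-1}{j-1}x^{j-1}(1-x)^{k-j}.$$
The components are independent. The base measure of the Dirichlet process $G$ has a density bounded away from zero and infinity. The order $K$ satisfies $ce^{-Ck\log k}\le\Pi_0(K=k)\le Ce^{-ck}$. The scale $\tau$ has a positive continuous density, restricted to $[1/n,n]$.

**Proposition 4.1.** *With $p=4$, the posterior contracts at rate $(\log n/n)^{1/4}$ if $\varphi_0$ is Lipschitz, and at rate $(\log n/n)^{1/3}$ if $\varphi_0\in C^2$.*

*Proof.* Take $m_n=n^{-2}$ and $\alpha_n=(\log n)^{-2}$. The Bernstein approximation of order $k$ has uniform error $O(k^{-1/2})$ and $O(k^{-1})$ in the two cases (Tang et al., 2023, Appendix B; Ghosal, 2001). A Dirichlet vector with $k$ parameters of order $1/k$ lies within $\ell^1$ distance $2k^{-2}$ of any given probability vector with probability at least $e^{-Ck\log k}$ (Ghosal et al., 2000, Lemma 6.1). Balancing $k\log k$ with $n\varepsilon_n^2$ gives (P1).

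For (P2), substitute $x=\sin^2(z/2)$. The binomial theorem gives
$$|b|\le k\cosh^{k-1}(\operatorname{Im}z)\le ke^{k(\operatorname{Im}z)^2/2}.$$
Shifting the contour, the $h$-th Fourier coefficient in $z$ is at most $ke^{-h^2/(2k)}$. So $b$ is within $n^{-2}$ of a trigonometric polynomial of degree $C\sqrt{k\log(nk)}$ with coefficients bounded by $k$.

Discretizing these coefficients and $\log\tau$ covers $\{K=k\}$ by $\exp(C\sqrt k\log^{3/2}(nk))$ sets of diameter $C/n$. The sum in (P2) is therefore at most
$$C\sum_k\exp\big(-c\alpha_nk+C\sqrt k\log^{3/2}(nk)\big)\le\exp\big((\log n)^C\big).\qquad∎$$

### 4.4 Adaptive series priors

Let $ce^{-Ck\log^sk}\le\Pi_0(K=k)\le Ce^{-ck\log^sk}$. Given $K=k$, draw $\log\varphi$ from a union of $J_k$ linear spaces of dimension $k$. We consider two cases.

- **(A)** $J_k=1$ and $\|\log\varphi\|_\infty\le C$, with $s\ge1$ if $p>4$ and $s>1$ if $p=4$. A Poisson prior has $s=1$.
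- **(B)** $J_k\le n^k$ and $\|\log\varphi\|_\infty\le C\log n$, with $p=4$ and $s>2$. This includes sparse wavelet series and splines with knots selected among the Fourier frequencies.

**Proposition 4.2.** *Suppose that for some $\beta>0$ and all $k\le n$,*
$$\Pi_0\big(\|\log(\varphi/\varphi_0)\|_\infty\le Ck^{-\beta}\mid K=k\big)\ge e^{-Ck\log n}.$$
*Then the posterior contracts at rate $\varepsilon_n\asymp(\log^sn/n)^{\beta/(2\beta+1)}$.*

*Proof.* Choosing $k\asymp\varepsilon_n^{-1/\beta}$ gives (P1). Let $\alpha_n=(\log n)^{-a}$, with $2/(p-2)<a<s$ in case (A) and $1<a<s-1$ in case (B).

In case (A), $d_n$ is equivalent to a normalized Euclidean distance. The part of model $k$ within distance $2r$ of $\varphi_0$ is thus covered by $e^{Ck\log\log n}$ sets of the required diameter. In case (B), the whole model is covered by $e^{Ck\log n}$ sets of diameter $1/n$.

Fix $\gamma>0$. In both cases, a model with $k\ge n^\gamma$ contributes at most $\exp(-c\alpha_nk\log^sn)$ to the sum in (P2). The smaller models together contribute at most $\exp(Cn^\gamma\log n)$. Taking $\gamma$ small gives (P2). ∎

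The prior does not depend on $\beta$. For $s=1$, the rate matches the Gaussian rate of Shen and Ghosal (2015), including the logarithm.

We now verify Assumption 3.3(c) for one such prior. Let $K-1$ be Poisson and $\log q=\sum_{1\le k<K}\vartheta_k\cos(k\lambda)$, with $\vartheta$ uniform on a fixed $\ell^1$ ball. Let $\tau$ have a positive continuous density on a compact subinterval of $(0,\infty)$. Suppose that the true parameters are interior points and that $\sum_kk^\beta|\vartheta_{0k}|<\infty$ for some $\beta>1$.

Under Assumption 3.3(a), case (A) applies with $p=6$ to both $X$ and $X^G$, and $\varepsilon_n=o(n^{-1/3})$. Put $K_n=\lceil n\varepsilon_n^2\rceil$. By the count above, Theorem 3.1(b) excludes $\{d_n\le20\varepsilon_n,\ K>K_n\}$. For cosine polynomials of degree $o(n)$, the grid norm and the $L^2$ norm are equivalent. Comparing with the truncated series of $\log\varphi_0$ and using Bernstein's inequality for derivatives, the posterior concentrates where
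$$\|\log(\varphi/\varphi_0)\|_{L^2}\le C\varepsilon_n,\qquad\|(\log(\varphi/\varphi_0))'\|_{L^2}\le C(K_n\varepsilon_n+K_n^{1-\beta})\to0 .$$
So Theorem 3.3 applies for every innovation law with six moments.

## 5 Proof of posterior contraction

We write $\alpha=\alpha_n$, $\varepsilon=\varepsilon_n$ and $E_j=I_j/\varphi_0(\lambda_j)$. Since $r_n\ge n^{-1/2}$, we have $\alpha n\varepsilon^2\to\infty$.

### Reduction to martingale differences

We use the frequency-dependent martingale approximation familiar from Peligrad and Wu (2010). Let $\theta=\sum_k\theta_k$ and $\varphi_*=\min\varphi_0$. Omitting indices with $\theta_k=0$, set
$$Y_t=\Big(\frac{\theta}{2\pi\varphi_*}\Big)^{1/2}\big(\theta_k^{-1/2}D_t^{(k)}\big)_k,\qquad w_j=\Big(\frac{\varphi_*}{\theta\varphi_0(\lambda_j)}\Big)^{1/2}\big(\theta_k^{1/2}e^{-ik\lambda_j}\big)_k .$$
Then $|w_j|\le1$ and $w_j\cdot Y_t=D_t(\lambda_j)/\sqrt{2\pi\varphi_0(\lambda_j)}$. Minkowski's inequality in $L^{p/2}$ gives $\mathrm E|Y_t|^p\le C$. Define $\zeta_j$ by $E_j=1+\xi_j+\zeta_j$.

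Put $M_j=\sum_{t=1}^nD_t(\lambda_j)e^{-it\lambda_j}$. Since $X_t=\sum_kD_{t-k}^{(k)}$,
$$\sqrt n\hat X_j-M_j=\sum_ke^{-ik\lambda_j}\Big(\sum_{s=1-k}^{n-k}-\sum_{s=1}^n\Big)D_s^{(k)}e^{-is\lambda_j}.\tag{5.1}$$
The inner expression is a sum of at most $2(k\wedge n)$ martingale differences. By Burkholder's inequality, the $L^4$ norm of (5.1) is at most $C\sum_k(k\wedge n)^{1/2}\theta_k$, and $\|M_j\|_4\le C\sqrt n$. Moreover,
$$2\pi\varphi_0(\lambda_j)\zeta_j=\Big(|\hat X_j|^2-\frac{|M_j|^2}n\Big)+\Big(\frac1n\sum_t|D_t(\lambda_j)|^2-2\pi\varphi_0(\lambda_j)\Big).$$
Hence $\mathrm E|\zeta|^2\le Cnr_n^2$.

Fix $\eta>0$, take $\Omega_n$ from Theorem 2.1, and write $B(g)=\sum_jg_j\xi_j$. It suffices to argue on $\Omega_n$, because $\eta$ is arbitrary and will affect only $o(1)$ terms.

### An upper bound for the likelihood ratio

Let $u_j=\varphi_0(\lambda_j)/\varphi(\lambda_j)$. Then $u_j\le U:=1\vee(\|\varphi_0\|_\infty/m_n)$, and
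$$\Lambda(\varphi):=\log\frac{R_n(\varphi)}{R_n(\varphi_0)}=\sum_j\{\log u_j+(1-u_j)E_j\}.$$
Put $W=2+2\log U$. Assumption 3.2 gives
$$\alpha W\to0,\qquad\alpha^{p/2-1}\log n\to0,\qquad W|\zeta|^2=o_P(n\varepsilon^2).$$
Define
$$g_j(\varphi)=1-(u_j\wedge W),\qquad S(\varphi)=\sum_j\chi(u_j),\qquad\chi(u)=(u\wedge W)-1-\log u .$$
For $u\le W$, $\chi(u)$ is at least $(u-1)^2/(2\max\{1,u\})$ and at least $\min\{1,\log^2u\}/e$. For $W<u\le U$, we have $\chi(u)\ge W/2$. Consequently,
$$|g|^2\le2WS,\qquad\sum_j(g_j^+)^{p/2}\le2S,\qquad S\ge Nd_n(\varphi,\varphi_0)^2/e .$$
Since $E_j\ge0$, we have $\Lambda\le-S+\sum_jg_j(E_j-1)$. Using $|g||\zeta|\le S/2+W|\zeta|^2$ gives
$$\Lambda^*(\varphi):=\Lambda(\varphi)-W|\zeta|^2\le-S(\varphi)/2+B(g(\varphi)).\tag{5.2}$$
By Theorem 2.1, uniformly in $\varphi$ and $0<t\le2\alpha$,
$$\mathrm E\big[1_{\Omega_n}e^{tB(g(\varphi))}\big]\le\exp\{C(\alpha^2W+\alpha^{p/2}\log n)S(\varphi)\}=\exp\{o(1)\alpha S(\varphi)\}.\tag{5.3}$$

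Now let $A$ have diameter at most $\alpha^{p/2}r$, where $r\ge\varepsilon$. Choose $\varphi_A\in A$ with $S(\varphi_A)\le\inf_AS+1$. For $\varphi\in A$, the vector $v=g(\varphi)-g(\varphi_A)$ satisfies $|v_j|\le W\min\{1,|\log(\varphi/\varphi_A)(\lambda_j)|\}$. A second use of Theorem 2.1 yields
$$\mathrm E\big[1_{\Omega_n}e^{B(v)}\big]\le\exp\{CW^{p/2}\alpha^pNr^2\log n\}=\exp\{o(Nr^2)\}.\tag{5.4}$$
By (5.2), on $A$ we have $\Lambda^*\le\frac12-\frac12S(\varphi_A)+B(g(\varphi_A))+B(v)$. Apply Hölder's inequality with exponents $1/(1-\alpha)$ and $1/\alpha$, and then (5.3), Fubini's theorem and (5.4). For large $n$, uniformly in $A$ and $r$,
$$\mathrm E\Big[1_{\Omega_n}\Big(\int_Ae^{\Lambda^*}d\Pi_0\Big)^\alpha\Big]\le\Pi_0(A)^\alpha\exp\Big\{\alpha\Big(o(Nr^2)-\tfrac14\inf_AS\Big)\Big\}.\tag{5.5}$$

### A lower bound for the denominator

Let $\bar\Pi$ be the prior conditioned on $B_n$, and let $\bar g_j=\int(1-u_j)\,d\bar\Pi$. On $B_n$ we have $u_j-1-\log u_j\le\log^2u_j$ and $|1-u_j|\le2|\log u_j|$. Thus $|\bar g_j|\le2$, $|\bar g|^2\le4N\varepsilon^2$ and
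$$\int\Lambda\,d\bar\Pi\ge-N\varepsilon^2+B(\bar g)-|\bar g||\zeta| .$$
The last term is $o_P(N\varepsilon^2)$. Markov's inequality and Theorem 2.1, applied to $-\alpha\bar g$, give
$$P\big(\Omega_n\cap\{B(\bar g)<-N\varepsilon^2\}\big)\le e^{-(1-o(1))\alpha N\varepsilon^2}\to0 .$$
So $\int\Lambda\,d\bar\Pi\ge-2n\varepsilon^2$ on $\Omega_n$, outside an event of vanishing probability. By Jensen's inequality and (P1), there we have
$$\int e^\Lambda d\Pi_0\ge e^{-3n\varepsilon^2}.\tag{5.6}$$

### Proof of Theorem 3.1

Consider the shell with $r=2^l\cdot20\varepsilon$, and intersect the sets of (P2) with it. On each of them, $\inf S\ge Nr^2/e$. The exponent in (5.5) is then at most $-\alpha Nr^2/12\le-\alpha nr^2/36$ for large $n$. Since $x\mapsto x^\alpha$ is subadditive,
$$\mathrm E\Big[1_{\Omega_n}\Big(\int_{d_n>20\varepsilon}e^{\Lambda^*}d\Pi_0\Big)^\alpha\Big]\le\sum_{l\ge0}e^{\alpha n\varepsilon^2(1-11\cdot4^l)}\le e^{-6\alpha n\varepsilon^2}.$$
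By Markov's inequality, the integral is at most $e^{-5n\varepsilon^2}$ on $\Omega_n$, outside an event of vanishing probability. Together with (5.6) and $W|\zeta|^2=o_P(n\varepsilon^2)$, this proves (a).

Part (b) follows in the same way from (5.5) with $r=\varepsilon$ and $S\ge0$.

For (c), (5.2) and (5.3) give $\mathrm E[1_{\Omega_n}e^{\alpha\Lambda^*(\varphi)}]\le e^{-\alpha S(\varphi)/4}$. This is at most $e^{-12\alpha n\varepsilon^2}$ when $d_n>20\varepsilon$. The argument for (5.6) gives $\int e^{\alpha\Lambda}d\Pi_0\ge e^{-3\alpha n\varepsilon^2}$. Fubini's theorem and Markov's inequality complete the proof. ∎

## 6 Proof of universality

Time and frequency indices are now taken in $\mathbb Z_n$, and spectral densities are extended to even $2\pi$-periodic functions. Let $|k|$ be the circular distance of $k$ from zero. Put $\omega_k=1+|k|^2n^{-2/3}$, so that $\sum_k\omega_k^{-1}\le Cn^{1/3}$.

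Let $\mathcal K(\delta)$ be the set of real even sequences $a$ on $\mathbb Z_n$ with $a_0=0$ and $\sum_k\omega_ka_k^2\le\delta^2n^{-2/3}$. Define
$$Q_a(y)=\tfrac12\sum_{s,t}a_{s-t}y_sy_t,\qquad h_t(a,y)=\sum_ka_ky_{t-k},\qquad H_t(y)=\delta n^{-1/3}\Big(\sum_{k\ne0}\frac{y_{t-k}^2}{\omega_k}\Big)^{1/2}.$$
For $a\in\mathcal K(\delta)$, the Cauchy–Schwarz inequality gives $\sum_k|a_k|\le C\delta n^{-1/6}$ and $|h_t|\le H_t$. If the $y_t$ have bounded sixth moments, Minkowski's inequality gives $\mathrm EH_t^6\le C\delta^6/n$.

We show that the posterior of $q$ is close to a Gibbs measure with energy $Q_a(e)$, and then apply Lemma B.1.

### Localization

For a shape $q$, define
$$c(q)=\frac1n\sum_{j\in\mathbb Z_n}\frac{\varphi_0(\lambda_j)}{q(\lambda_j)},\qquad g_j=1-\frac{\varphi_0(\lambda_j)}{c(q)q(\lambda_j)},\qquad a_k(q)=\frac1n\sum_{j\in\mathbb Z_n}g_je^{ik\lambda_j}.$$
Then $a_0(q)=0$. With $x=c(q)/\tau$, we have $\varphi_0(\lambda_j)/\varphi(\lambda_j)=x(1-g_j)$.

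For any periodic $f$ with a square integrable derivative,
$$\frac1n\sum_jf(\lambda_j)^2\le C\big(\|f\|_{L^2}^2+n^{-2}\|f'\|_{L^2}^2\big),\qquad n\sum_j\big(f(\lambda_{j+1})-f(\lambda_j)\big)^2\le C\|f'\|_{L^2}^2 .$$
On $\mathcal U_n$, Sobolev's inequality gives $\|\log(\varphi/\varphi_0)\|_\infty\le C\delta_n$. Apply the two bounds to $f=\varphi_0/\varphi-1$, and use Parseval's identity with $|e^{2\pi ik/n}-1|\ge4|k|/n$. For $\delta=C\delta_n$ and large $n$, this shows that $\mathcal U_n$ is contained in
$$\mathcal V_n=\{q\in\mathcal Q_n,\ |x-1|\le n^{-1/3}\},\qquad\mathcal Q_n=\{q:a(q)\in\mathcal K(\delta),\ |c(q)-\tau_0|\le\delta\}.$$
Conditioning the posterior on $\mathcal V_n$ therefore changes it by $o_P(1)$ in total variation.

### Removing the filter

Apply (5.1) with $D_s^{(k)}=\psi_ke_s$. By Wiener's lemma, $1/\psi$ has summable Fourier coefficients. Dividing (5.1) by $\psi(\lambda_j)$ and reducing indices modulo $n$ gives
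$$E_j=|\hat e_j+\hat b_j|^2,\qquad j\in\mathbb Z_n,$$
for real random variables $b_t$ with $\sum_t\|b_t\|_2\le C$.

Put $T=\sum_{j=1}^NE_j$ and $L_q=\sum_{j=1}^Ng_jE_j$. Parseval's identity gives $T=N+O_P(\sqrt n)$. With $a=a(q)$, we also have
$$\tfrac12\sum_{j\in\mathbb Z_n}g_jE_j=Q_a(e+b)=Q_a(e)+\sum_tb_th_t(a,e)+Q_a(b).$$
The last two terms are bounded by $\sum_t|b_t|H_t(e)$ and $\max_k|a_k|(\sum_t|b_t|)^2$. The frequencies $0$ and $\pi$ contribute at most $O_P(1)\sum_k|a_k|$. Hence
$$\sup_{q\in\mathcal Q_n}|L_q-Q_{a(q)}(e)|=o_P(1).\tag{6.1}$$
Furthermore, $\mathrm E(\sum_te_te_{t+k})^2\le2n$ for $k\neq0$. The Cauchy–Schwarz inequality with weights $\omega_k$ then gives $\sup_{\mathcal Q_n}|L_q|=O_P(n^{1/3})$.

### Integrating out the scale

On $\mathcal V_n$, the prior density of $x$ given $q$ is a constant times $1+o(1)$, uniformly, by Assumption 3.3(b). The likelihood is proportional to $x^Ne^{-x(T-L_q)}\prod_{j\le N}(1-g_j)$.

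As a function of $x$, this is proportional to a gamma density with mean $1+O_P(n^{-1/2})$ and standard deviation $O_P(n^{-1/2})$, uniformly in $q$. Its integral over $|x-1|\le n^{-1/3}$ is therefore
$$(1+o_P(1))\,N!\,(T-L_q)^{-N-1}\prod_{j\le N}(1-g_j).$$
Uniformly in $q\in\mathcal Q_n$,
$$-(N+1)\log(1-L_q/T)=L_q+O_P(n^{-1/6}).$$
By (6.1), the posterior of $q$ is thus within $o_P(1)$ in total variation of the probability measure proportional to
$$e^{Q_{a(q)}(e)}\nu_n(dq),\qquad\nu_n(dq)=1_{\mathcal Q_n}(q)\prod_{j\le N}(1-g_j)\,\Pi_0(dq).$$

### Proof of Theorem 3.3

The measure $\nu_n$ is deterministic and is the same for $X$ and $X^G$. The $m$-fold product of the last Gibbs measure has the same form, with reference measure $\nu_n^{\otimes m}$ and kernel $a(q_1)+\dots+a(q_m)\in\mathcal K(m\delta)$. By Lemma B.1, the expectations of any measurable $F(q_1,\dots,q_m)$ with $|F|\le1$ under the two innovation laws differ by at most $C(m\delta)^3+o(1)$. This bound is uniform in $F$ and tends to zero. ∎

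## 7 Discussion and outlook

Contraction at the Gaussian rate does not require exponential moments or independent innovations. Four moments suffice under weak dependence, and a theorem for general priors cannot do with fewer. Particular priors may of course need less. For linear processes, the innovation law has asymptotically no effect on inference for the spectral shape. Corollary 3.1 does not assert nominal coverage, which may already fail for Gaussian data. It shows that non-Gaussianity causes no further loss.

Several cases remain open. We have treated the ordinary Whittle likelihood, whereas the consistency theorem of Tang et al. (2023) also covers the corrected likelihood and needs only two moments. Theorem 3.3 requires a rate faster than $n^{-1/3}$, so the bounds in Proposition 4.1 are not strong enough to apply it to the Bernstein–Dirichlet prior. We do not know whether $n^{-1/4}$ would suffice. For nonlinear processes, fourth cumulants also affect the sample autocorrelations, so an analogue of Theorem 3.3 would need a different limit experiment.

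## Appendix A: Proof of Theorem 2.1

We use two published inequalities. For a real square integrable martingale started at zero, Bercu and Touati (2008, Theorem 2.1) show that
$$P\big(|M_n|\ge x,\ [M]_n+\langle M\rangle_n\le y\big)\le2e^{-x^2/(2y)} .$$
For martingale differences $m_t$ in a Hilbert space, $\mathrm E|\sum m_t|^4\le C\,\mathrm E(\sum|m_t|^2)^2$ (Burkholder, 1991). Below, $\mathrm E_{t-1}$ denotes $\mathrm E(\cdot\mid\mathcal F_{t-1})$ under $P$.

**Step 1: the event.** For $M\in\{0,1,2,4,\dots\}$, let $v(M)=(1\vee M)^{2-p}$ and
$$Y_t^M=Y_t1_{\{|Y_t|>M\}}-\mathrm E_{t-1}\big(Y_t1_{\{|Y_t|>M\}}\big).$$
With $R=4(1\vee\mu)/\eta$, the event $\Omega'=\{\sum_t(|Y_t|^p+\mathrm E_{t-1}|Y_t|^p)\le Rn\}$ has probability at least $1-\eta/2$. On $\Omega'$,
$$\sum_t\Big\{|Y_t|^21_{\{|Y_t|>M\}}+\mathrm E_{t-1}\big(|Y_t|^21_{\{|Y_t|>M\}}\big)\Big\}\le3Rn\,v(M).\tag{A.1}$$
Define
$$\Omega_n=\Omega'\cap\big\{|Z_j(Y^M)|^2\le C_1v(M)\log n\text{ for all }j,M\big\}.$$
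Apply the Bercu–Touati inequality to the real and imaginary parts of $\sqrt nZ_j(Y^M)$, with $y=9Rnv(M)$. Each pair $(j,M)$ violates the bound on $\Omega'$ with probability at most $4n^{-C_1/(36R)}$. There are at most $n^2$ pairs with $M\le\sqrt n$. For $M>\sqrt n$, we have $|Z_j(Y^M)|\le R\sqrt nM^{1-p}\le Rv(M)^{1/2}$ everywhere on $\Omega'$. Hence $P(\Omega_n)\ge1-\eta$ for large $C_1$.

**Step 2: change of measure.** Fix $g$ and put $B=\sum_jg_j\xi_j$, which is bounded on $\Omega_n$. Let $Q$ have a density $f$ proportional to $1_{\Omega_n}e^B$, and let $\kappa=\mathrm E_Q\log f$. Then
$$\log\mathrm E[1_{\Omega_n}e^B]=\mathrm E_QB-\kappa.\tag{A.2}$$
Let $f_t=\mathrm E(f\mid\mathcal F_t)$ and $z_t=f_t/f_{t-1}$, with $z_t=1$ when $f_{t-1}=0$. Put $h_t=\{\mathrm E_{t-1}(\sqrt{z_t}-1)^2\}^{1/2}$. The squared Hellinger distance is bounded by the relative entropy, so $h_t^2\le\mathrm E_{t-1}(z_t\log z_t)$. The chain rule and the Cauchy–Schwarz inequality give
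$$\mathrm E_Q\sum_th_t^2\le\kappa,\qquad h_t^2\le2,\qquad\mathrm E_{t-1}|z_t-1|\le2h_t.\tag{A.3}$$

The drift of $Y$ under $Q$ is
$$U_t=\mathrm E_Q(Y_t\mid\mathcal F_{t-1})=\mathrm E_{t-1}\big((z_t-1)Y_t\big),$$
and the $\tilde Y_t=Y_t-U_t$ are $Q$-martingale differences. Put $\sigma_t^2=\mathrm E_{t-1}((1+z_t)|Y_t|^2)$. By the Cauchy–Schwarz and Jensen inequalities, and since $Q(\Omega')=1$,
$$|U_t|\le\sqrt2h_t\sigma_t,\qquad\mathrm E_Q\sum_t\big(\sigma_t^4+|\tilde Y_t|^4\big)\le Cn.\tag{A.4}$$
Orthogonality under $Q$ gives
$$\mathrm E_Q\xi_j=2\operatorname{Re}\mathrm E_Q\big[Z_j(U)\overline{Z_j(\tilde Y)}\big]-\frac1n\sum_t\mathrm E_Q|w_j\cdot U_t|^2+\mathrm E_Q|Z_j(U)|^2.\tag{A.5}$$
We multiply by $g_j$, sum over $j$, and bound the three terms.

**Step 3: the first two terms.** The first term equals $2\mathrm E_Q\sum_tU_t\cdot V_t$, where
$$V_t=\sum_sK_{t-s}\tilde Y_s,\qquad K_k=\frac1n\operatorname{Re}\sum_jg_je^{-ik\lambda_j}w_j\bar w_j^{\top}.$$
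By Parseval's identity, the Hilbert–Schmidt norms satisfy $\sum_{k\in\mathbb Z_n}\|K_k\|_{HS}^2\le|g|^2/n$. The $K_k$ are deterministic, so Burkholder's and Jensen's inequalities under $Q$ give
$$\sum_t\mathrm E_Q|V_t|^4\le C\frac{|g|^4}{n^2}\sum_s\mathrm E_Q|\tilde Y_s|^4\le C\frac{|g|^4}n .$$
By Hölder's inequality with exponents $2,4,4$, together with (A.3) and (A.4), the first term is at most $C\sqrt\kappa\,|g|$.

The second term is at most
$$\frac{|g|}{\sqrt n}\,\mathrm E_Q\sum_t2h_t^2\sigma_t^2\le\frac{2|g|}{\sqrt n}\Big(\mathrm E_Q\sum_th_t^4\Big)^{1/2}\Big(\mathrm E_Q\sum_t\sigma_t^4\Big)^{1/2}\le C\sqrt\kappa\,|g| .$$

**Step 4: the third term.** Only the indices with $g_j>0$ matter. Let $U_t^M=\mathrm E_Q(Y_t^M\mid\mathcal F_{t-1})$, so that $U^0=U$. The variable $Y_t^M-U_t^M$ is $Y_t1_{\{|Y_t|>M\}}$ conditionally centred under $Q$. Orthogonality and (A.1) give $\mathrm E_Q|Z_j(Y^M-U^M)|^2\le3Rv(M)$. By the definition of $\Omega_n$, it follows that
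$$\mathrm E_Q|Z_j(U^M)|^2\le Cv(M)\log n.\tag{A.6}$$

Put $M_{-1}=0$ and $M_l=2^l$. For $l\ge0$, let
$$T_t^l=U_t^{M_{l-1}}-U_t^{M_l}=\mathrm E_{t-1}\big((z_t-1)Y_t1_{\{M_{l-1}<|Y_t|\le M_l\}}\big).$$
The layers are disjoint, so $\sum_l2^{-l}|T_t^l|\le\mathrm E_{t-1}|z_t-1|\le2h_t$. Since $\sum_j|Z_j(x)|^2\le\sum_t|x_t|^2$,
$$\mathrm E_Q\sum_j\sum_l4^{-l}|Z_j(T^l)|^2\le4\kappa.\tag{A.7}$$

If $g_j>1/32$, then (A.6) with $M=0$ gives $g_j\mathrm E_Q|Z_j(U)|^2\le Cg_j^{p/2}\log n$.

If $0<g_j\le1/32$, choose $L\ge0$ with $1/128<4^Lg_j\le1/32$. Write $U=\sum_{l\le L}T^l+U^{M_L}$. The Cauchy–Schwarz inequality with weights $4^l$ gives
$$g_j|Z_j(U)|^2\le\frac1{12}\sum_l4^{-l}|Z_j(T^l)|^2+2g_j|Z_j(U^{M_L})|^2 .$$
By (A.6) and $M_L^{-2}<128g_j$, the last term has $Q$-expectation at most $Cg_j^{p/2}\log n$.

Summing over $j$ and using (A.7), we arrive at
$$\mathrm E_QB\le C\sqrt\kappa\,|g|+\frac\kappa3+C\log n\sum_j(g_j^+)^{p/2}.$$
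Insert this in (A.2) and use $C\sqrt\kappa|g|-2\kappa/3\le C'|g|^2$. ∎

## Appendix B: A comparison lemma for Gibbs measures

We use the notation of Section 6. The proof follows Lindeberg's replacement method as developed by Chatterjee (2006). The point is to obtain an error that tends to zero for the Gibbs measure itself, without normalization by $n$.

**Lemma B.1.** *Let $\nu$ be a finite nonzero measure, and let $\vartheta\mapsto a(\vartheta)\in\mathcal K(\delta)$ be measurable, with $\delta\le1$. Let $\langle\cdot\rangle_y$ denote expectation under the probability measure proportional to $e^{Q_{a(\vartheta)}(y)}\nu(d\vartheta)$. If $e$ is as in Assumption 3.3 and $z$ is a standard normal vector, then for all measurable $F$ with $|F|\le1$,*
$$\big|\mathrm E\langle F\rangle_e-\mathrm E\langle F\rangle_z\big|\le C\delta^3,$$
*where $C$ depends only on $\mathrm Ee_0^6$.*

*Proof.* For $v\in[0,1]$, let $y$ have i.i.d. coordinates with law $v\,\mathcal L(e_0)+(1-v)N(0,1)$. Let $f_t(x)$ be $\langle F\rangle_y$ with $y_t$ replaced by $x$. Then
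$$\frac d{dv}\mathrm E\langle F\rangle_y=\sum_t\mathrm E[f_t(e')-f_t(z')],$$
where $e'$ and $z'$ are independent of $y$ and have the two innovation laws.

The energy is affine in $y_t$, with slope $h_t$. Neither $h_t$ nor $H_t$ depends on $y_t$. Thus $f_t^{(r)}(x)$ is a joint cumulant of $F$ and $r$ copies of $h_t$, and it is bounded by $C\langle|h_t|^r\rangle\le CH_t^r$, evaluated at $y_t=x$.

Let $m_t$ be $\langle h_t^4\rangle$ evaluated at $y_t=0$. If $|x|H_t\le1$, the Gibbs measures at $0$ and $x$ have a density ratio in $[e^{-2},e^2]$. Distinguishing this case from $|x|H_t>1$ gives
$$\Big|f_t(x)-\sum_{r\le3}f_t^{(r)}(0)\frac{x^r}{r!}\Big|\le C\big(x^4m_t+x^6H_t^6\big),$$
$$|f_t'''(0)-f_t'''(y_t)|\le C\big(|y_t|m_t+|y_t|^3H_t^6\big),\qquad m_t\le e^2\langle h_t^4\rangle_y+y_t^2H_t^6 .$$
The first two moments of $e'$ and $z'$ agree, and $\sum_t\mathrm EH_t^6\le C\delta^6$. Hence
$$\Big|\frac d{dv}\mathrm E\langle F\rangle_y\Big|\le C\,\mathrm E\Big|\sum_tf_t'''(y_t)\Big|+C\,\mathrm E\sum_t\langle h_t^4\rangle_y+C\delta^6 .$$
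All the cumulants now refer to the same measure $\langle\cdot\rangle_y$. Expressing them through independent replicas, the first two terms are at most $C\,\mathrm E(A_3+A_4)$, where
$$A_3=\sup\Big|\sum_th_t(a,y)h_t(a',y)h_t(a'',y)\Big|,\qquad A_4=\sup\sum_th_t(a,y)^4,$$
and the suprema are over $\mathcal K(\delta)$.

Expand these sums in $T_{\mathbf k}=\sum_t\prod_{i\le r}y_{t-k_i}$, with $\mathbf k\in\mathbb Z_n^r$ and $r=3,4$. The terms with four equal indices contribute $\sum_ka_k^4\sum_ty_t^4$. Its supremum has mean at most $Cn(\delta n^{-1/3})^4$.

For the other $\mathbf k$, the mean $\mathrm ET_{\mathbf k}$ vanishes unless $r=3$ and all indices agree, or $r=4$ and they form two pairs. The means therefore contribute at most $Cn(\delta n^{-1/3})^r$.

For these $\mathbf k$ we also have $\operatorname{Var}T_{\mathbf k}\le Cn$. Indeed, each summand has a bounded second moment and is independent of all but at most $r^2$ others. By the Cauchy–Schwarz inequality with weights $\prod_i\omega_{k_i}$, the supremum of the centred part has mean at most
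$$(\delta n^{-1/3})^r\Big(\sum_{\mathbf k}\frac{\operatorname{Var}T_{\mathbf k}}{\prod_i\omega_{k_i}}\Big)^{1/2}\le C\delta^rn^{1/2-r/6}.$$
Thus $\mathrm E(A_3+A_4)\le C\delta^3$. Integrating over $v$ proves the lemma. ∎

## Appendix C: Proof of Theorem 3.2

Choose $\nu$ with $\max\{p,2\}<\nu<4$. Let the $X_t$ be i.i.d. and symmetric, with $P(|X_t|>x)=x^{-\nu}$ for $x\ge1$. Write $\sigma^2=\mathrm EX_0^2$, so that $\varphi_0=\sigma^2/(2\pi)$ and $E_j=|\hat X_j|^2/\sigma^2$. Put
$$M=(\log n)^\kappa,\qquad v=M^{-\nu},\qquad\mu=\mathrm E\big(|X_0|\ \big|\ |X_0|>M\big)\asymp M,\qquad\rho=\frac{\mu^2v}{2\sigma^2}\asymp M^{2-\nu}.$$
Take $\kappa$ so large that $\rho\log n\to0$ and $M^{4-\nu}\ge\log^4n$.

**The prior.** For $s\in\{0,\pm1\}^n$ and $j\in\mathbb Z_n$, let $w_j=|\hat s_j|^2/v$ and $g_j(s)=\rho(w_j-\bar w)$, where $\bar w$ is the average of the $w_j$. Let $\mathcal S$ consist of those $s$ with at most $2nv$ nonzero entries and $\max_j|g_j(s)|\le1/2$. For large $n$,
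$$\log|\mathcal S|\le Cnv\log(1/v)\le\ell:=nv\log n .$$
Define $\varphi_s(\lambda_j)=\varphi_0/(1-g_j(s))$ for $j\le N$. Interpolate linearly and extend by constants at the ends. Give each $\varphi_s$ with $s\in\mathcal S$ the mass $e^{-\ell/\alpha_n}$, and give the remaining mass, which exceeds $1/2$, to $\varphi_0$. Then (P1) holds. So does (P2), with singletons, because the sum is at most $|\mathcal S|e^{-\ell}\le1$.

**A distant spectrum with large likelihood.** Now take $s_t=\operatorname{sign}(X_t)1_{\{|X_t|>M\}}$. Chebyshev's inequality for the size of the support, and Hoeffding's inequality given the support, show that $P(s\in\mathcal S)\to1$. With circular indices,
$$V:=\sum_{j\in\mathbb Z_n}(w_j-\bar w)^2=\frac1{nv^2}\sum_{k\ne0}\Big(\sum_ts_ts_{t+k}\Big)^2,$$
so $\mathrm EV\ge n-1$. Rosenthal's inequality gives $\mathrm Ew_j^4\le C$, and hence $\mathrm EV^2\le Cn^2$. By the Paley–Zygmund inequality, $P(V\ge n/3)\ge c_0>0$.

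Write $X=\mu s+X'$. Given $s$, the $X_t'$ are independent and centred, with variances at most $CM^2$. Let $A$ be the circulant matrix with eigenvalues $g_j(s)$. It has zero diagonal, and its norm is at most $1/2$ when $s\in\mathcal S$. Then $\mu s^\top AX'$ and $X'^\top AX'$ have conditional mean zero and conditional variance at most $CM^4n$. Since $s^\top As=\rho vV$,
$$\sum_{j\in\mathbb Z_n}g_jE_j=\frac{X^\top AX}{\sigma^2}=2\rho^2V+O_P(M^2\sqrt n).$$
We have $\log(1-g_j)\ge-g_j-g_j^2$, $\sum_jg_j=0$ and $\sum_jg_j^2=\rho^2V$. The frequencies $0$ and $\pi$ contribute $O_P(1)$. Therefore
$$2\Lambda(\varphi_s)\ge\rho^2V-O_P(M^2\sqrt n).$$
Now $\rho^2n\asymp nvM^{4-\nu}$, which is of larger order than $\ell/\alpha_n=nv\log^3n$. So, with probability at least $c_0-o(1)$,
$$\int e^\Lambda d\Pi_0\ge e^{c\rho^2n}.\tag{C.1}$$

**Nearby spectra.** By Parseval's identity,
$$\sum_{j\in\mathbb Z_n}|\hat X_j|^4=\frac1n\sum_k\Big(\sum_tX_tX_{t+k}\Big)^2=O_P(n).$$
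Here we used the law of large numbers for $k=0$ and second moments for $k\ne0$. Uniformly over $\varphi$ in the support of the prior with $d_n(\varphi,\varphi_0)\le n^{-\gamma}$, it follows that
$$\Lambda(\varphi)\le\sum_{j\le N}|g_j||E_j-1|=O_P(n^{1-\gamma}).$$
Since $\rho$ is of the order of a negative power of $\log n$, this is $o_P(\rho^2n)$. Comparison with (C.1) proves the theorem. ∎
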